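\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[A short disproof of the inhomogeneous Duffin--Schaeffer Conjecture]
{A short disproof of the inhomogeneous Duffin--Schaeffer Conjecture for every non-zero shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hauke-Treuer, Maynard and Pollington disproved the inhomogeneous Duffin--Schaeffer Conjecture for non-zero rational shifts and for a class of Liouville shifts. We give a short proof of their theorem from the Cauchy--Schwarz inequality and Mertens' estimate. A brief additional argument shows that the conjecture fails for every non-zero real shift.
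\end{abstract}

\maketitle

\section{Introduction and statement of results}

Given $\psi:\N\to[0,\infty)$ and a shift $\gamma\in\R$, consider the inequality
\begin{equation}\label{approx}
\left|\alpha-\frac{a+\gamma}{q}\right|\le\frac{\psi(q)}{q},\qquad (a,q)\in\Z\times\N.
\end{equation}
Under a monotonicity hypothesis on $\psi$, it has infinitely many solutions for almost no or for almost all $\alpha$, according as $\sum_q\psi(q)$ converges or diverges. This is due to Khintchine \cite{K24} for $\gamma=0$ and to Sz\"usz \cite{Sz} in general. Monotonicity cannot be dropped, as Duffin and Schaeffer \cite{DS41} showed for $\gamma=0$ and Ram\'irez \cite{R17} for every $\gamma$.

For arbitrary $\psi$ one therefore studies the set
\[
W'(\psi,\gamma):=\{\alpha\in[0,1):\ \text{\eqref{approx} has infinitely many solutions with }\gcd(a,q)=1\}
\]
under the divergence condition
\begin{equation}\label{div}
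\sum_{q\in\N}\frac{\psi(q)\varphi(q)}{q}=\infty,
\end{equation}
where $\varphi$ is Euler's function. Let $\lambda$ be Lebesgue measure. Koukoulopoulos and Maynard \cite{KM} proved the conjecture of Duffin and Schaeffer that \eqref{div} implies $\lambda(W'(\psi,0))=1$. The same assertion for a general shift, proposed in \cite{R17}, is the inhomogeneous Duffin--Schaeffer Conjecture.

It was recently disproved in two independent papers. He and Liao \cite{HL} treated all non-zero rational shifts and a residual set of real shifts. Hauke-Treuer, Maynard and Pollington \cite{HMP} obtained the following result, for which we give a simpler proof.

\begin{thm}[{\cite[Theorem 1]{HMP}}]\label{thm_main}
Suppose that $\gamma\ne0$ and that
\begin{equation}\label{dioph}
\left|\gamma-\frac rs\right|<\exp(-s^{12})\quad\text{for infinitely many }(r,s)\in\Z\times\N.
\end{equation}
Then some $\psi:\N\to[0,\infty)$ satisfies both \eqref{div} and $\lambda(W'(\psi,\gamma))=0$.
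\end{thm}

The fractions in \eqref{dioph} need not be reduced, so every non-zero rational $\gamma$ is included. Our counterexample is
\begin{equation}\label{example}
\psi\Bigl(\frac{n!}{e}\Bigr)=\frac1e\quad(e=1,\dots,n),\qquad n=\lfloor\exp(s^{12})\rfloor,
\end{equation}
where $s$ runs through a sufficiently sparse sequence of denominators from \eqref{dioph}, and $\psi=0$ elsewhere.

The case of a general shift, and in particular of a non-Liouville one, is left open in \cite{HMP}. We settle it by reducing every irrational shift to the shift $1$.

\begin{thm}\label{thm_all}
The conclusion of Theorem \ref{thm_main} holds for every real $\gamma\ne0$.
\end{thm}

In view of \cite{KM}, the conjecture is thus true for $\gamma=0$ and for no other shift. The following remarks compare our arguments with earlier ones.

\begin{enumerate}
\item Blocks of denominators that divide one integer and share one radius go back to \cite{DS41}. The discovery that their shifted centres overlap heavily, even for coprime $a$ and $q$, belongs to \cite{HMP} and \cite{HL}. The passage from blocks to $\psi$ is standard.

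\item In \cite{HMP} the centres are split according to their number of prime factors. One part is handled by a large deviation bound, the other by a union bound over divisors and a sieve. Reaching \eqref{dioph} then takes a large deviation bound for the denominators and an optimization in three parameters. We replace these steps by one exact identity, \eqref{indep}, and one application of Cauchy--Schwarz. The identity holds for every modulus, squarefree or not, which permits the explicit choice \eqref{example}. Nothing has to be optimized: the same proof works with any exponent greater than $6$ in place of $12$.

\item The closest precursor of our Lemma \ref{lem_count} is in \cite{HL}. For a product $M$ of distinct odd primes not dividing $rs$, He and Liao bound the number of centres by $s\prod_{p\mid M}(\sqrt2+\sqrt{(p-1)(p-2)})$. They sort the residues by their prime divisors, bound each class both trivially and by a union bound and a sieve, and take the geometric mean. Our use of Cauchy--Schwarz is a relative of this last step, but it needs no sorting into classes and loses $\sqrt s$ instead of $s$. Their irrational shifts are far better approximable than \eqref{dioph} requires, so Theorem \ref{thm_main} is not contained in \cite{HL}.

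\item Denominators $L/\ell$, where $L$ is a product of primes $\ell$ from a Bohr set, were used by Hesseling and Ram\'irez \cite{HR} for the problem without coprimality, building on \cite{R17}. Theorem \ref{thm_all} rests on the observation that they can carry a coprime counterexample from one shift to another with only a bounded loss. This step uses Vinogradov's equidistribution theorem, which plays no part in the proof of Theorem \ref{thm_main}.

\item The condition $\gcd(a,q)=1$ matters. Without it, \eqref{div} does imply full measure for rational shifts \cite{BHV}, and a proof for all shifts has been announced in \cite{OAI}.
\end{enumerate}

\section{Heuristic overview of the proof}

Take $\gamma=1$ and a large integer $M$, and place an interval of radius $1/M$ around each point $(a+1)/q$ with $q\mid M$ and $a$ a reduced residue modulo $q$. There are $\sum_{q\mid M}\varphi(q)=M$ such pairs $(a,q)$, so this block contributes $1$ to \eqref{div}. We want the pairs to produce only $o(M)$ distinct centres.

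Write a centre as $b/M$, where $b=e(a+1)$ and $e=M/q$. Rather than ask which residues $b$ can be represented, we choose the pair $(a,q)$ at random and look at the distribution of $b$. A prime $p\mid M$ has two ways to divide $b$: either $p\mid e$, or $p\nmid e$ and $a\equiv-1\pmod p$. Each has probability exactly $1/p$, and different primes behave independently. With $\Sigma=\sum_{p\mid M}1/p$, a typical $b$ therefore shares about $2\Sigma$ primes with $M$, whereas a typical residue shares about $\Sigma$. When $\Sigma$ is large, almost all pairs thus land in a thin set of residues. For $\gamma=0$ the second way would read $a\equiv0\pmod p$, which coprimality forbids.

This comparison is the one behind Erd\H{o}s's multiplication table theorem \cite{E60}. We make it quantitative with the weights $(3/2)^{\nu}$ and $(2/3)^{\nu}$, where $\nu$ counts the shared primes, in the spirit of Kakutani's criterion for the singularity of product measures \cite{Ka}.

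For a shift $r/s$ the centres lie on a grid that is $s$ times finer, which costs a factor $\sqrt s$. If $M=n!$, the denominators $M/e$ with $e\le n$ already carry a positive proportion of the mass. For these, changing the shift by $1/n$ moves each centre by at most one radius. This leads to Theorem \ref{thm_main}.

Finally, for irrational $\gamma$ there are many primes $\ell$ with $\ell\gamma$ close to $1$ modulo $M$. Multiplication by such an $\ell$ turns $a+\gamma$ into approximately $\ell a+1$ and preserves coprimality. Using enough of these primes at once leads to Theorem \ref{thm_all}.

\section{Proof of the Theorems}

\subsection*{Notation}
The letters $p$ and $\ell$ denote primes, $e$ denotes a positive integer, and $\|x\|$ is the distance from $x$ to $\Z$. We identify $[0,1)$ with $\R/\Z$. All implied constants are absolute.

We use Mertens' estimate $\sum_{p\le x}1/p=\log\log x+O(1)$ for $x\ge2$ \cite[Theorem 427]{HW}. It gives $\prod_{p\le n}(1-1/p)\gg1/\log n$. Since $n!/e$ has no prime factor exceeding $n$, it follows that
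\begin{equation}\label{mass}
\frac1{n!}\sum_{e\le n}\varphi\Bigl(\frac{n!}{e}\Bigr)\ge\prod_{p\le n}\Bigl(1-\frac1p\Bigr)\sum_{e\le n}\frac1e\gg1\qquad(n\ge2).
\end{equation}

For a finite set $Q\subset\N$ and $N\in\N$, put
\[
U_\gamma(Q,N):=\Bigl\{\alpha\in\R/\Z:\ \Bigl\|\alpha-\frac{a+\gamma}q\Bigr\|\le\frac1N\text{ for some }q\in Q,\ a\in\Z\text{ with }\gcd(a,q)=1\Bigr\}.
\]
Both theorems reduce to the construction of a single block.

\begin{lem}\label{lem_block}
Let $\gamma\ne0$, $\varepsilon>0$ and $X\ge1$. There are a finite set $Q$ of integers greater than $X$ and an $N\in\N$ such that
\[
\frac1N\sum_{q\in Q}\varphi(q)\gg1\qquad\text{and}\qquad\lambda(U_\gamma(Q,N))<\varepsilon.
\]
\end{lem}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_all} assuming Lemma \ref{lem_block}]
Choose blocks $(Q_k,N_k)$ successively, so that $\min Q_{k+1}>\max Q_k$ and $\lambda(U_\gamma(Q_k,N_k))<2^{-k}$. Set $\psi(q)=q/N_k$ for $q\in Q_k$, and $\psi(q)=0$ for all other $q$. Each block contributes $\gg1$ to the series in \eqref{div}, which therefore diverges. Apart from the countably many numbers of the form $(a+\gamma)/q$, every element of $W'(\psi,\gamma)$ lies in infinitely many of the sets $U_\gamma(Q_k,N_k)$. Hence $\lambda(W'(\psi,\gamma))=0$ by the Borel--Cantelli lemma.
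\end{proof}

\subsection*{Counting the centres}
For $M\in\N$ and $\beta\in\R$, let $V(M,\beta)\subseteq\R/\Z$ be the set of points at distance at most $2/M$ from some $(a+\beta)/q$ with $q\mid M$ and $\gcd(a,q)=1$.

\begin{lem}\label{lem_count}
Let $M,s\in\N$ and $r\in\Z$, and let $\mathcal P$ be a set of primes that divide $M$ but not $rs$. Then
\[
\lambda\bigl(V(M,r/s)\bigr)\le4\sqrt s\,\exp\Bigl(-\frac1{12}\sum_{p\in\mathcal P}\frac1p\Bigr).
\]
\end{lem}

\begin{proof}
Choose $c\in\{1,\dots,M\}$ uniformly at random and write $c/M=a/q$ in lowest terms. Every divisor $q$ of $M$, together with every reduced class $a$ modulo $q$, arises exactly once. Put
\[
e:=\frac Mq=\gcd(c,M),\qquad b=b(c):=e(sa+r),\qquad\text{so that}\qquad\frac{a+r/s}{q}=\frac{b}{sM}.
\]
If $B$ is the set of values of $b$ modulo $sM$, then $\lambda(V(M,r/s))\le4|B|/M$.

Let $d$ be a product of distinct primes from $\mathcal P$. Then $e$ is coprime to $d$ if and only if $c$ is, which has probability $\prod_{p\mid d}(1-1/p)$. Condition on any such value of $e$. Then $d\mid q$, so $a$ is uniformly distributed over the reduced classes modulo $d$. A prime $p\mid d$ divides $b$ precisely when $sa\equiv-r\pmod p$, and since $p\nmid rs$ this singles out one of the $p-1$ reduced classes. By the Chinese Remainder Theorem,
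\begin{equation}\label{indep}
\mathbb P\bigl(\gcd(b,d)=1\bigr)=\prod_{p\mid d}\Bigl(1-\frac1p\Bigr)\frac{p-2}{p-1}=\prod_{p\mid d}\Bigl(1-\frac2p\Bigr).
\end{equation}
As $d$ is arbitrary, the primes $p\in\mathcal P$ divide $b$ independently, with probabilities $2/p$. They divide a uniformly random residue modulo $sM$ independently, with probabilities $1/p$.

Let $\nu(m)$ be the number of $p\in\mathcal P$ dividing $m$, which depends only on $m$ modulo $sM$. By Cauchy--Schwarz,
\begin{align*}
|B|^2&\le\Bigl(\sum_{m\in B}(3/2)^{\nu(m)}\Bigr)\Bigl(\sum_{m\in B}(2/3)^{\nu(m)}\Bigr)
\le\Bigl(\sum_{m=1}^{sM}(3/2)^{\nu(m)}\Bigr)\Bigl(\sum_{c=1}^{M}(2/3)^{\nu(b(c))}\Bigr)\\
&=sM\prod_{p\in\mathcal P}\Bigl(1+\frac1{2p}\Bigr)\cdot M\prod_{p\in\mathcal P}\Bigl(1-\frac2{3p}\Bigr)
\le sM^2\exp\Bigl(-\frac16\sum_{p\in\mathcal P}\frac1p\Bigr).
\end{align*}
Taking square roots proves the lemma.
\end{proof}

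\subsection*{The proof of Lemma \ref{lem_block} under condition \eqref{dioph}}
Each $s$ occurs in \eqref{dioph} with only finitely many $r$, so we may take a solution $(r,s)$ with $s$ as large as we wish. Since $\gamma\ne0$, we then have $0<|r|\le s^2$. Let
\[
n:=\lfloor\exp(s^{12})\rfloor,\qquad N:=n!,\qquad Q:=\{N/e:\ 1\le e\le n\}.
\]
Then $\min Q=(n-1)!>X$ for large $s$, and the first assertion of the lemma is \eqref{mass}.

For $q\in Q$ we have $|\gamma-r/s|/q\le1/(nq)\le1/N$, so $U_\gamma(Q,N)\subseteq V(N,r/s)$. The primes in $(s^2,n]$ divide $N$ but not $rs$, and by Mertens' estimate the sum of their reciprocals is $12\log s-\log\log s+O(1)$. Lemma \ref{lem_count} gives
\[
\lambda(U_\gamma(Q,N))\ll s^{-1/2}(\log s)^{1/12},
\]
which is less than $\varepsilon$ for large $s$. This completes the proof of Theorem \ref{thm_main}.\qed

\subsection*{The general case}
This part is needed only for Theorem \ref{thm_all}. Rational shifts satisfy \eqref{dioph}, so it remains to prove Lemma \ref{lem_block} for irrational $\gamma$.

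We use Vinogradov's theorem \cite[Chapter XI]{Vi}: \emph{if $\theta$ is irrational, then the sequence $(\ell\theta)$, with $\ell$ running through the primes in increasing order, is uniformly distributed modulo $1$.} Thus the primes $\ell$ for which $\ell\theta$ lies in a given arc of positive length have positive density among all primes. By partial summation, the sum of their reciprocals diverges.

By Lemma \ref{lem_count} with $r=s=1$, we may fix $n\ge2$ such that $(n-1)!>X$ and $M:=n!$ satisfies $\lambda(V(M,1))<\varepsilon$. Apply Vinogradov's theorem with $\theta=\gamma/M$. Adding one prime at a time, each with reciprocal at most $1/3$, we find a finite set $\mathcal L$ of primes greater than $n$ such that
\begin{equation}\label{bohr}
\Bigl\|\frac{\ell\gamma-1}{M}\Bigr\|\le\frac1{nM}\quad(\ell\in\mathcal L),\qquad\frac13\le\sigma:=\sum_{\ell\in\mathcal L}\frac1\ell\le\frac23.
\end{equation}
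Let
\[
L:=\prod_{\ell\in\mathcal L}\ell,\qquad N:=ML,\qquad Q:=\Bigl\{\frac Me\cdot\frac L\ell:\ 1\le e\le n,\ \ell\in\mathcal L\Bigr\}.
\]
All elements of $Q$ exceed $X$. Since $\gcd(M,L)=1$, different pairs $(e,\ell)$ give different elements $q$, and $\varphi(q)=\varphi(M/e)\varphi(L/\ell)$. Moreover,
\[
\frac1L\sum_{\ell\in\mathcal L}\varphi\Bigl(\frac L\ell\Bigr)=\prod_{\ell\in\mathcal L}\Bigl(1-\frac1\ell\Bigr)\sum_{\ell\in\mathcal L}\frac1{\ell-1}\ge(1-\sigma)\sigma\ge\frac29.
\]
Multiplying this by \eqref{mass} gives $N^{-1}\sum_{q\in Q}\varphi(q)\gg1$.

Now let $\alpha\in U_\gamma(Q,N)$, say $\|\alpha-(a+\gamma)/q\|\le1/N$ with $q=ML/(e\ell)$ and $\gcd(a,q)=1$. Modulo $1$, the point $L\alpha$ is then within $1/M$ of
\[
L\cdot\frac{a+\gamma}{q}=\frac{\ell a+1}{M/e}+e\cdot\frac{\ell\gamma-1}{M}.
\]
By \eqref{bohr}, the last term is within $1/M$ of an integer. Also $\gcd(\ell a,M/e)=1$, because $\ell\nmid M$ and $M/e$ divides $q$. Hence $L\alpha\in V(M,1)$. Multiplication by $L$ preserves Lebesgue measure on $\R/\Z$, so
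\[
\lambda(U_\gamma(Q,N))\le\lambda(\{\alpha:\ L\alpha\in V(M,1)\})=\lambda(V(M,1))<\varepsilon.
\]
This proves Lemma \ref{lem_block} for all $\gamma\neq0$, and with it Theorem \ref{thm_all}.\qed

\section{AI declaration}

This note, including its proofs, was written by an AI system.

\end{document}
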